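# A general characterisation of full abstraction for applicative bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when applicative bisimilarity coincides with contextual equivalence in the call-by-value λ-calculus with effects from a continuous monad. Bisimilarity is always sound. When all operations of the monad are available, it is complete iff the monad satisfies an analogue of Dedekind's lemma on independence of characters. We derive two explicit classifications. Among non-trivial commutative choice operations, real-valued probabilistic choice is the only one that yields full abstraction. For probabilistic programs acting on a finite classical or quantum memory, full abstraction holds iff the operations generate a simple algebra.

## 1 Introduction

Abramsky [1] introduced applicative bisimilarity as a coinductive method for proving that higher-order programs are contextually equivalent. Soundness of the method is usually derived from congruence, following Howe [13]. Congruence is by now available in great generality: for algebraic effects equipped with a relator [8], for languages generated by operational signatures [4, 11, 12], and for behavioural relations and distances presented by fibrations [24].

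However, these theorems do not say whether the method proves *all* contextual equivalences, i.e., whether bisimilarity is **fully abstract**. To our knowledge, this has only been settled case by case. In the call-by-value λ-calculus, full abstraction

- holds in the absence of effects,
- fails with nondeterministic choice [15], and
- holds again with probabilistic choice, by a theorem of Crubillé and Dal Lago [7] which is regarded as surprising [3].

In this paper, we address the question for the call-by-value λ-calculus with algebraic operations interpreted in an arbitrary continuous monad on sets.

We first prove (Theorem 8) that bisimilarity is always sound, without assuming any relator. We then introduce **independence**, an algebraic condition which does not mention programs. We prove (Theorem 11) that it implies full abstraction, and is equivalent to it when all operations of the monad are available.

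Finally, we work out what the condition means. For commutative effects that branch, full abstraction forces the finitary definable operations to be linear combinations over a field (Theorem 16). For commutative choice operations, it forces them to be probabilistic choices with real probabilities (Theorem 18). This is a converse to Crubillé and Dal Lago's theorem: full abstraction characterises probability. For a finite classical or quantum memory, full abstraction is equivalent to simplicity of a matrix algebra (Theorem 20).

### Related work

Our calculus is that of Dal Lago et al. [8], with countable arities allowed. They prove congruence from a relator; Theorem 8 drops the relator, but only concludes soundness. Simpson and Voorneveld [23] characterise effectful bisimilarity by a modal logic. Crubillé and Dal Lago [7] derive their theorem from a testing characterisation of probabilistic bisimilarity [5]. Full abstraction has also been studied for call-by-name [10], linear quantum calculi [9], and continuous distributions [3], which lie outside our setting.

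For commutative monads, independence is a close relative of Moss and Perrone's observationality [18], which asks that computations be determined by repeated sampling. Theorem 16 is in the spirit of the embedding of cancellative modes into affine spaces [22]. The closest antecedent of Theorem 18 is the theorem of Westerbaan et al. [25] (see also [6]) that $[0,1]$ is the only ω-complete effect monoid with more than two elements and no zero divisors. There, addition and the absence of zero divisors are hypotheses. Here they must be derived, and can only be derived for definable scalars, so we need a different argument.

Our context lemma is a variant of the CIU theorem [17, 14], proved by step-indexed biorthogonality [21]. Our truncations adapt the syntactic projections of [16].

### Plan

After an overview (§2) and a motivating example (§3), we set up the calculus and state soundness in §4. We relate independence to full abstraction in §5, give the classification results in §6, and list open questions in §7. The longer proofs are in the appendices.

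### Prerequisites and notations

The reader should be familiar with monads and ω-cpos. In §6.3, we also use the structure theory of finite-dimensional algebras [20]. A map is continuous when it is monotone and preserves suprema of ω-chains. Countable sets may be finite, and $n$ also stands for $\{1,\dots,n\}$. We write $\mathcal D$ for the monad of countably supported subprobability distributions, and $x\oplus_r y$ for $rx+(1-r)y$.

## 2 Overview

### 2.1 Independence

Given a monad $T$, an element $t\in TI$ may be viewed as an operation with $I$ possible outcomes. What we observe of a program is its **weight**, an element of $W=T1$. For $T=\mathcal D$, this is the probability of termination.

Suppose that a program performs $t$ and, on outcome $i$, returns a tuple of $n$ thunks with weights $a^i\in W^n$. If the $a^i$ are distinct, then bisimilarity sees $t$ itself. A context can only run the thunks repeatedly, interleaved with operations of its own. It therefore sees limits of quantities $t(K(a^i))_i$, where $K$ is a kind of polynomial.

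Independence says that these quantities determine $t$. For finite linear combinations over a field, this is Dedekind's lemma: distinct characters of a monoid are linearly independent. Theorem 11 shows that there is no other obstruction to full abstraction.

### 2.2 From independence to the real numbers

Suppose that $T$ is commutative and that full abstraction holds. Definable weights are then cancellative, so we may divide by them. This turns any operation that really branches into an addition, by the Eckmann–Hilton argument. Two further uses of independence embed the resulting semiring into a field.

For choice operations, recursion identifies the scalars. The termination weight $u$ of a random walk with step weights $p$ and $q=1-p$ satisfies $(u-1)(qu-p)=0$. In a field, one factor must vanish, and this says that $p$ and $q$ are comparable. The scalars are thus totally ordered, and continuity excludes infinitesimals.

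## 3 A concrete example

Consider the call-by-value λ-calculus with a coin of *unknown* bias. The program $M\oplus N$ runs $M$ with probability $p$, and $N$ with probability $q=1-p$.

Two programs are contextually equivalent when, for every $p\in(0,1)$, they terminate with the same probability in every context. A bisimulation is an equivalence relation on values such that related values, applied to the same argument, reach each class with the same probability, for every $p$.

Let $\mathsf{ok}$ return the identity, let $\Omega$ diverge, and define recursively
$$\mathit{Ruin}=\mathsf{ok}\oplus(\mathit{Ruin};\mathit{Ruin}).$$
Its termination probability is the least solution of $u=p+qu^2$, namely $u=\min(1,p/q)$. Now put
$$V_1=\lambda\_.\,(\Omega\oplus\mathit{Ruin}),\qquad V_2=\lambda\_.\,(\mathsf{ok}\oplus\Omega),$$
$$M=\big(\Omega\oplus(\mathit{Ruin};\mathsf{ret}\,V_1)\big)\oplus\big(\mathsf{ret}\,V_2\oplus\Omega\big),$$
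and let $N$ be $M$ with $V_1$ and $V_2$ exchanged.

**Proposition 1.** *The programs $M$ and $N$ are contextually equivalent, but not bisimilar.*

*Proof.* The program $M$ returns $V_1$ with probability $pqu$ and $V_2$ with probability $pq$, while $N$ does the opposite. If $p\ge 1/2$, then $u=1$, so $M$ and $N$ have the same evaluation. If $p\le 1/2$, then $qu=p$, so the bodies of $V_1$ and $V_2$ have the same evaluation. In both cases no context separates $M$ from $N$ at bias $p$, by the context lemma (Lemma 7).

However, $V_1$ and $V_2$ are not bisimilar, as seen at any $p>1/2$. At any $p<1/2$, the programs $M$ and $N$ give different probabilities to the class of $V_1$. ∎

Thus full abstraction holds for each fixed bias, but fails when the bias is unknown. The cause is the pair of zero divisors $u-1$ and $qu-p$.

## 4 Effectful calculi in the abstract

### 4.1 Continuous monads

For $t\in TX$ and $f\colon X\to TY$, we write $t(f)$, or $t(f(x))_x$, for the Kleisli extension of $f$ applied to $t$.

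**Definition 2.** A monad $T$ on sets is **continuous** when each $TX$ is an ω-cpo with least element $\bot$, the element $t(f)$ is continuous in $t$ and in $f$ (ordered pointwise), and $\bot(f)=\bot$. It is **commutative** when we always have $t(s(f(x,y))_y)_x=s(t(f(x,y))_x)_y$.

We fix a continuous monad $T$, with order $\sqsubseteq$, and use the following terminology.

- **Weights** are elements of $W=T1$. They act on each $TX$ by $a\cdot t=a(t)$, and form a monoid with unit $1=\eta(*)$. We write $0$ for $\bot\in W$. We assume $0\neq1$, as otherwise every $TX$ is a singleton.
- The **mass** of $t\in TX$ is $|t|=t(1)_x\in W$. We call $t$ **total** when $|t|=1$.
- The **coefficient** of $t$ at $x$ is $t_x=t(\delta_x)$, where $\delta_x\colon X\to W$ is $1$ at $x$ and $0$ elsewhere.
- A subset $C\subseteq X$ **supports** $t$ when $t(f)$ only depends on the restriction of $f$ to $C$. If $C$ is non-empty, then $t$ comes from a unique element of $TC$, because the inclusion has a retraction.
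- For $F\subseteq X$, we put $t|_F=t(f)$, where $f$ is $\eta$ on $F$ and $\bot$ elsewhere. If $F_1\subseteq F_2\subseteq\cdots$ exhaust a support of $t$, then $t=\sup_k t|_{F_k}$.

**Example 3.** Lifting $X_\bot$, the powerset monad, and $\mathcal D$ are continuous and commutative. So is $(\mathcal DX)^{(0,1)}$, which models §3. Exceptions, global state, and output give further continuous monads [8].

### 4.2 Syntax and evaluation

**Definition 4.** A **signature** $\Sigma$ is a set of operations $t\in TI$, each with an arity $I\subseteq\mathbb N$. The **full** signature contains all of them. The calculus $\Lambda_\Sigma$ has values and computations
$$V::=x\mid\lambda x.M\qquad\quad M,N::=\mathsf{ret}\,V\mid V\,V'\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid\underline t(M_i)_{i\in I}\quad(t\in\Sigma).$$
Terms are well founded and have finitely many free variables.

When all arities are finite, this is ordinary finite syntax. Sequencing $M;N$ and iterated application are defined using $\mathsf{let}$. We put $\mathrm{Id}=\lambda x.\mathsf{ret}\,x$, $\mathsf{ok}=\mathsf{ret}\,\mathrm{Id}$, and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

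Let $\mathrm{Val}$ be the set of closed values. The **evaluation** $[\![M]\!]\in T(\mathrm{Val})$ of a closed computation is the supremum of the chain given by $[\![M]\!]_0=\bot$ and
$$\begin{aligned}
[\![\mathsf{ret}\,V]\!]_{k+1}&=\eta(V), &
[\![\mathsf{let}\ x=M\ \mathsf{in}\ N]\!]_{k+1}&=[\![M]\!]_k\big([\![N[V/x]]\!]_k\big)_V,\\
[\![(\lambda x.M)V]\!]_{k+1}&=[\![M[V/x]]\!]_k, &
[\![\underline t(M_i)_i]\!]_{k+1}&=t([\![M_i]\!]_k)_i.
\end{aligned}$$
By continuity, evaluation satisfies the same equations without indices. By induction, each $[\![M]\!]_k$ has a countable support, hence so does $[\![M]\!]$. The **observation** $\mathrm{obs}(M)\in W$ is the mass of $[\![M]\!]$.

### 4.3 Bisimilarity and contextual equivalence

We define bisimulations through quotients, as in Aczel and Mendler [2]. This gives the usual notions for lifting, powerset, and $\mathcal D$.

**Definition 5.** An equivalence relation $R$ on $\mathrm{Val}$, with quotient map $\kappa_R$, is a **bisimulation** when $V\mathrel RV'$ implies $T\kappa_R[\![VU]\!]=T\kappa_R[\![V'U]\!]$ for all $U\in\mathrm{Val}$.

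The equivalence relation generated by all bisimulations is again one, called **applicative bisimilarity** and denoted by $\sim$. For closed computations, $M\sim N$ means $T\kappa_\sim[\![M]\!]=T\kappa_\sim[\![N]\!]$.

**Definition 6.** Closed computations are **contextually equivalent**, written $M\equiv N$, when $\mathrm{obs}(\mathcal C[M])=\mathrm{obs}(\mathcal C[N])$ for all closed computation contexts $\mathcal C$. For closed values, $V\equiv V'$ means $\mathsf{ret}\,V\equiv\mathsf{ret}\,V'$. We call $\Lambda_\Sigma$ **fully abstract** when $\sim$ and $\equiv$ agree on closed computations.

An **embedding** $T'\to T$ is a monad morphism with injective, strict, and continuous components. If $\Sigma$ lies in its image, then evaluation in $T$ is the image of evaluation in $T'$. Both monads then induce the same relations $\sim$ and $\equiv$.

A **stack** $S$ is a finite list of frames $x.N$, where $N$ has at most $x$ free. Stacks are contexts, via $\varepsilon[M]=M$ and $(x.N::S)[M]=S[\mathsf{let}\ x=M\ \mathsf{in}\ N]$. Put $o(M,S)=\mathrm{obs}(S[M])$. By induction on $S$ and the monad laws,
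$$o(M,S)=[\![M]\!]\big(o(\mathsf{ret}\,V,S)\big)_V.\tag{1}$$
Write $M\preceq N$ when $o(M,S)\sqsubseteq o(N,S)$ for all $S$. We extend $\preceq$ to closed values through $\mathsf{ret}$, and to open terms by quantifying over closing substitutions.

**Lemma 7** (Context lemma). *The relation $\preceq$ is preserved by all term constructors. Hence $M\equiv N$ iff $o(M,S)=o(N,S)$ for all stacks $S$.*

**Theorem 8.** *For any continuous monad and any signature, bisimilar values, and bisimilar computations, are contextually equivalent.*

*Proof.* Both results are proved in Appendix A. ∎

## 5 Independence

### 5.1 Polynomials and dependences

**Definition 9.** The **$\Sigma$-polynomials** in $n$ variables form the least set of maps $W^n\to W$ which contains the constants $0$ and $1$, and is closed under the constructions
$$a\mapsto a_j\cdot K(a)\quad(j\in n)\qquad\text{and}\qquad a\mapsto t(K_i(a))_i\quad(t\in\Sigma).$$

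By induction, all polynomials are continuous.

**Definition 10.** A **dependence** for $\Sigma$ consists of a non-empty countable set $I$, pairwise distinct points $a^i\in W^n$ for $i\in I$, and elements $t\neq s$ of $TI$, such that
$$t(K(a^i))_i=s(K(a^i))_i\qquad\text{for all $\Sigma$-polynomials $K$.}$$
We call $\Sigma$ **independent** when it has no dependence.

An element $t\in TI$ is **definable** when, for any closed computations $(M_i)_{i\in I}$ of $\Lambda_\Sigma$, some closed computation evaluates to $t([\![M_i]\!])_i$. A dependence is definable when $t$, $s$, and all weights $a^i_j$ are.

Definable elements include $\eta(i)$, $\bot$, and the operations of $\Sigma$, and are closed under substitution.

### 5.2 Full abstraction

**Theorem 11.** *Let $\Sigma$ be any signature over a continuous monad.*

1. *If $\Sigma$ is independent, then $\Lambda_\Sigma$ is fully abstract.*
2. *If $\Sigma$ has a definable dependence, then $\Lambda_\Sigma$ is not fully abstract.*

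*In particular, for the full signature, full abstraction is equivalent to independence.*

*Proof of (1).* Let $\kappa$ be the quotient map of $\equiv$ on values. It suffices to show that $M\equiv N$ implies $T\kappa[\![M]\!]=T\kappa[\![N]\!]$. Indeed, since $V\equiv V'$ implies $VU\equiv V'U$, this makes $\equiv$ a bisimulation, and then yields $M\sim N$. The converse inclusion is Theorem 8.

So let $M\equiv N$. Choose a non-empty countable set $I$ of classes supporting both $T\kappa[\![M]\!]$ and $T\kappa[\![N]\!]$, and view these as elements $t,s\in TI$. By Lemma 7, there are stacks $S_1,S_2,\dots$ which jointly separate the classes in $I$. Define
$$\pi_n\colon I\to W^n,\qquad\pi_n(\kappa V)=\big(o(\mathsf{ret}\,V,S_j)\big)_{j\le n}.$$

We first show that $T\pi_n(t)=T\pi_n(s)$. Translate each polynomial $K$ into a computation $K^\sharp$ with free variable $x$:
$$0^\sharp=\Omega,\qquad1^\sharp=\mathsf{ok},\qquad(a_j\cdot K)^\sharp=S_j[\mathsf{ret}\,x];K^\sharp,\qquad(r(K_i)_i)^\sharp=\underline r(K_i^\sharp)_i.$$
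By induction, $\mathrm{obs}(K^\sharp[V/x])=K\big((o(\mathsf{ret}\,V,S_j))_{j\le n}\big)$. Testing $M$ and $N$ against the frame $x.K^\sharp$ thus gives $t(K\circ\pi_n)=s(K\circ\pi_n)$. Independence, applied to the set of points $\pi_n(I)$, proves the claim.

Now fix a finite $F\subseteq I$, and define $b_n,b\colon I\to W^F$ by
$$b_n(i)_f=\begin{cases}0&\text{if }\pi_n(i)=\pi_n(f)\\1&\text{otherwise,}\end{cases}\qquad\quad b(i)_f=\begin{cases}0&\text{if }i=f\\1&\text{otherwise.}\end{cases}$$
Each $b_n$ factors through $\pi_n$, so $t(K\circ b_n)=s(K\circ b_n)$ for all polynomials $K$. The $b_n$ form an increasing chain with supremum $b$. By continuity, $t(K\circ b)=s(K\circ b)$, and by independence again, $Tb(t)=Tb(s)$.

The map which is $\eta$ on $F$ and $\bot$ elsewhere factors through $b$. Hence $t|_F=s|_F$, and letting $F$ exhaust $I$ gives $t=s$.

*Proof of (2).* Given a definable dependence, choose closed computations $D^i_j$ evaluating to $a^i_j\cdot\eta(\mathrm{Id})$, and put
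$$V^i=\lambda f.\,f\,(\lambda\_.D^i_1)\cdots(\lambda\_.D^i_n).$$
Selecting and running the $j$th thunk of $V^i$ has observation $a^i_j$. The $V^i$ are thus pairwise inequivalent, hence pairwise non-bisimilar by Theorem 8.

Let $M$ and $N$ evaluate to $t(\eta V^i)_i$ and $s(\eta V^i)_i$. The map $i\mapsto\kappa_\sim(V^i)$ is a split injection and $t\ne s$, so $M\not\sim N$.

To show $M\equiv N$, fix a stack $S$ of $\Lambda_\Sigma$. Extend $\Sigma$ with unary symbols $c_1,\dots,c_n$, and let $\tilde V$ be the above tuple with $c_j(\mathsf{ok})$ in place of $D^i_j$. When each $c_j$ is interpreted as $a^i_j$, the computations $c_j(\mathsf{ok})$ and $D^i_j$ have the same evaluation. Lemma 7, in the extended calculus, then gives $o(\mathsf{ret}\,V^i,S)=o(\mathsf{ret}\,\tilde V,S)$.

By Lemma 22, $o$ is the supremum of the iterates $o_k$ of equations (2) in Appendix A. By induction on $k$, each $o_k(M',S')$ is a $\Sigma$-polynomial in the interpretation of $(c_1,\dots,c_n)$. We thus obtain an increasing chain of polynomials $K_k$, independent of $i$, with $o(\mathsf{ret}\,V^i,S)=\sup_kK_k(a^i)$. By (1),
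$$o(M,S)=\sup_k t(K_k(a^i))_i=\sup_k s(K_k(a^i))_i=o(N,S).\qquad∎$$

### 5.3 First applications

**Example 12** (Probability). Over $\mathcal D$, every signature is independent. Indeed, polynomials include all monomials. So if $t$ and $s$ agree on polynomials, then $\sum_i(t_i-s_i)f(a^i)=0$ for every real polynomial $f$. Take
$$f(a)=\Big(1-\frac{\|a-a^{i_0}\|^2}{n+1}\Big)^k$$
and let $k\to\infty$. Dominated convergence gives $t_{i_0}=s_{i_0}$. We recover the theorem of [7].

**Example 13** (Nondeterminism). If some definable $\vee\in T2$ is associative, commutative, and idempotent, then full abstraction fails, whatever the other effects are.

Indeed, $x\sqsubseteq y\sqsubseteq z$ implies $x\vee y\vee z=x\vee z$, since the left side lies between $x\vee x\vee z$ and $x\vee z\vee z$. So $\eta1\vee\eta2\vee\eta3$ and $\eta1\vee\eta3$ agree on all polynomials at the points $(0,0)\sqsubseteq(1,0)\sqsubseteq(1,1)$. These two operations differ. Otherwise we would have $x\vee y=x\vee y\vee x=x$ for all weights $x,y$, hence $0=1$ by commutativity of $\vee$.

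**Example 14** (Exceptions). Over $(X+E)_\bot$, every signature is independent: two distinct elements are separated by the constant $1$ or by a variable.

Yet the combination $\mathcal D(X+E)$, with a fair coin and an exception, is not fully abstract. Let $r$ be the weight that raises the exception. Each $a\in\{r,0,r/2\}$ satisfies $a\cdot b=a$ for all $b$. By induction, $K(r/2)=K(r)\oplus_{1/2}K(0)$ for all polynomials $K$, which is a definable dependence.

**Example 15** (Probability and cost). Over $\mathcal D(\mathbb N\times X)$, where costs add up, every signature is independent. View weights as generating functions, which are analytic on $(0,1)$. Countably many distinct points $a^i$ have distinct values $a^i(z)$ for all but countably many $z\in(0,1)$. At each such $z$, Example 12 gives $t_i(z)=s_i(z)$. Hence $t=s$.

## 6 Classifying fully abstract effects

We write $\mathrm{Def}(n)$ for the set of definable elements of $Tn$, for $n\geq1$, and $W_\Sigma=\mathrm{Def}(1)$ for the monoid of definable weights.

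### 6.1 Commutative effects

**Theorem 16.** *Suppose that $T$ is commutative and $\Lambda_\Sigma$ is fully abstract. Then one of the following holds.*

- *(a) Every $t\in\mathrm{Def}(n)$ has the form $a\cdot\eta(i)$.*
- *(b) The monoid $W_\Sigma$ embeds multiplicatively into a field $\mathbb K$ of characteristic zero, preserving $0$ and $1$. Every $t\in\mathrm{Def}(n)$ is determined by its coefficients, and acts on $W_\Sigma$ by $t(x_1,\dots,x_n)=\sum_it_ix_i$. Moreover, no non-empty sum of non-zero elements of $W_\Sigma$ vanishes.*

*Proof.* This is the subject of Appendix B. ∎

**Example 17.** Take weights in $[0,\infty]$, with a fair coin and an operation $\mathsf{score}_2$ that doubles the weight, as in soft conditioning. The recursive program $L=\mathsf{ok}\oplus_{1/2}\mathsf{score}_2(L)$ has weight $\infty$. Since $\infty\cdot1=\infty\cdot\frac12$, full abstraction fails.

It also fails for the full signature if costs in Example 15 range over $\mathbb Z$ instead of $\mathbb N$. Indeed, the real convolution algebra $\ell^1(\mathbb Z)$ has zero divisors: take the Fourier coefficients of two smooth even functions on the circle with disjoint supports. After scaling, these are differences of weights, which contradicts (b).

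### 6.2 Choice operations

A **choice operation** is a total one, i.e., one satisfying $t(x,x,\dots)=x$. Nondeterministic, probabilistic, and possibilistic choice are examples, as is the coin of §3.

**Theorem 18.** *Let $\Sigma$ be any set of choice operations over a commutative continuous monad $T$. Then $\Lambda_\Sigma$ is fully abstract iff either every operation of $\Sigma$ is a projection $\eta(i)$, or $\Sigma$ lies in the image of an embedding $\mathcal D\to T$.*

*Proof.* This is the subject of Appendix C. ∎

**Remark 19.** The theorem applies to finite signatures of finite arity, without adding anything to the language.

Moreover, it suffices that the operations of $\Sigma$ commute pairwise, each also with itself. Indeed, we may replace $T$ with the submonad generated from $\eta$ and $\bot$ by $\Sigma$ and suprema. This submonad is commutative: total operations commute with $\bot$, and commutation is preserved by substitution and suprema. For a single binary operation, the hypotheses thus reduce to
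$$x\oplus x=x\qquad\text{and}\qquad(x\oplus y)\oplus(z\oplus w)=(x\oplus z)\oplus(y\oplus w).$$
Full abstraction then holds iff $\oplus$ is a coin with a fixed bias in $[0,1]$.

### 6.3 Finite memory

Let us now consider non-commutative effects. A **classical memory** has state space $E=\mathbb R^d$, and its positive maps are the non-negative matrices. A **quantum memory** has as $E$ the real space of Hermitian $d\times d$ matrices, and its positive maps are the completely positive ones.

In both cases, let $TX$ consist of the countably supported families $(t_x)_{x\in X}$ of positive maps whose sum exists and does not increase total probability. Put $t(f)_y=\sum_xt_xf(x)_y$, with products in order of execution, and let $t\sqsubseteq s$ when all $s_x-t_x$ are positive. This is the usual continuous monad of probabilistic state, or of quantum instruments. Its families are absolutely summable, and $W$ is bounded.

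Every positive map has non-negative trace as an endomorphism of $E$. In the quantum case, this trace is $\sum_l|\mathrm{tr}\,k_l|^2$, for Kraus operators $k_l$.

**Theorem 20.** *Let $\Sigma$ contain all coins $\oplus_r$, for $r\in[0,1]$. Let $A\subseteq\mathrm{End}(E)$ be the unital real algebra generated by the coefficients of the operations of $\Sigma$. Then $\Lambda_\Sigma$ is fully abstract iff $A$ is simple.*

*Proof.* Suppose that $A$ is not simple. Then there are non-zero $c,e\in A$ with $cAe=0$. Indeed, if the radical is non-zero, take both in its last non-zero power. Otherwise, take them in different simple factors.

Products of coefficients of operations are definable, and so are their subconvex combinations. After scaling, we may thus write $c=c^+-c^-$ and $e=e^+-e^-$, with $c^\pm,e^\pm\in W_\Sigma\cap A$. Consider the points $e^+,e^-$ and the distinct definable operations
$$t=(c^+\cdot\eta1)\oplus_{1/2}(c^-\cdot\eta2),\qquad s=(c^-\cdot\eta1)\oplus_{1/2}(c^+\cdot\eta2).$$
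By induction on a polynomial $K$, both $K(e^\pm)$ lie in $A$, and their difference lies in the ideal generated by $e$. Infinite sums are harmless, because subspaces of $\mathrm{End}(E)$ are closed. The values of $t$ and $s$ on $K$ therefore differ by $\frac12c\,(K(e^+)-K(e^-))=0$. We conclude by Theorem 11(2).

Conversely, suppose that $A$ is simple. By the theorems of Wedderburn and Frobenius, either its centre is $\mathbb R$, or $A\cong M_m(\mathbb C)$ for some $m$.

Let us exclude the second case. There, the trace on $E$ is a positive multiple of $\mathrm{Re}\,\mathrm{tr}$. The positive maps in $A$ form a convex cone spanning $A$, which thus has non-empty interior. This cone therefore contains a matrix $x$ with a simple, strictly dominant eigenvalue $\lambda\neq0$, such that $\lambda/|\lambda|$ is not a root of unity. But then $\mathrm{Re}\,\mathrm{tr}(x^k)<0$ for some $k$, although $x^k$ is positive.

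So $A$ is central simple. Consequently, every linear map $A\to A$ is a sum of maps $x\mapsto uxv$ with $u,v\in A$ [20].

The families with coefficients in $A$ form a continuous submonad containing $\Sigma$, and it suffices to prove independence there. The real span of the $\Sigma$-polynomials contains all products of variables and coefficients of operations. It therefore contains the algebra generated by $A$ and the variables. This algebra contains $a\mapsto\ell(a_j)1$ for every linear form $\ell$ on $A$, hence $a\mapsto f(a)1$ for every real polynomial $f$ on $A^n$.

If $t$ and $s$ agree on all $\Sigma$-polynomials, we thus get $\sum_i(t_i-s_i)f(a^i)=0$ for all such $f$. As in Example 12, with $n+1$ replaced by a bound exceeding the squared diameter of $W^n$, this yields $t=s$. ∎

**Example 21.** Let $d\ge2$.

- Reading and writing a classical memory generate all matrix units, so probabilistic global state is fully abstract.
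- Read-only state generates the diagonal algebra. For write-only state, the writes span a proper non-zero ideal. Neither is fully abstract in the presence of coins.
- All unitary gates and a basis measurement generate the maps $\rho\mapsto\mathrm{tr}(Q\rho)Q'$, for rank-one projections $Q,Q'$. These span $\mathrm{End}(E)$, so a global quantum register is fully abstract.
- With unitary gates alone, the action on the identity matrix gives an algebra morphism $A\to\mathbb R$ with non-zero kernel. Full abstraction then fails.

## 7 Conclusion and perspectives

We have shown that applicative bisimilarity is sound for every continuous monad, and that its completeness is governed by an algebraic independence property. This gives a single explanation for the deterministic, nondeterministic, and probabilistic cases, and shows that probability is the only non-trivial commutative form of choice with full abstraction. It also settles combinations of probability with cost, exceptions, conditioning, and classical or quantum memory.

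Several questions remain. For general signatures that are not full, there is a definability gap between the two parts of Theorem 11, which we have closed only in the settings of Theorems 18 and 20. We do not know whether bisimilarity is a congruence for every continuous monad, although it is one whenever it is fully abstract. Finally, it would be interesting to formulate independence for the rule formats of [12, 24], and for monads on measurable spaces.

## A Proofs of Lemma 7 and Theorem 8

### A.1 The context lemma

By (1) and the definition of stacks, $o$ satisfies the following equations.
$$\begin{aligned}
o(\mathsf{ret}\,V,\varepsilon)&=1\\
o(\mathsf{ret}\,V,x.N::S)&=o(N[V/x],S)\\
o((\lambda x.M)V,S)&=o(M[V/x],S)\\
o(\mathsf{let}\ x=M\ \mathsf{in}\ N,S)&=o(M,x.N::S)\\
o(\underline t(M_i)_i,S)&=t(o(M_i,S))_i
\end{aligned}\tag{2}$$
Let $o_0=0$, and define $o_{k+1}$ by these equations with $o_k$ on the right.

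**Lemma 22.** *We have $o=\sup_ko_k$.*

*Proof.* The supremum $o_\infty$ is the least solution of (2), so $o_\infty\sqsubseteq o$. Conversely, induction on $k$ gives
$$[\![M]\!]_k\big(o_\infty(\mathsf{ret}\,V,S)\big)_V\sqsubseteq o_\infty(M,S)$$
for all $M$ and $S$. The only case that is not immediate is $\mathsf{let}\ x=M\ \mathsf{in}\ N$. There, the induction hypothesis for each $N[V/x]$ bounds the left side by $[\![M]\!]_{k-1}(o_\infty(\mathsf{ret}\,V,x.N::S))_V$, and the hypothesis for $M$ concludes.

Taking the empty stack, we get $o(M,S)=\mathrm{obs}(S[M])\sqsubseteq o_\infty(S[M],\varepsilon)=o_\infty(M,S)$. ∎

Define relations $\lhd_k$ on closed values, stacks, and closed computations, by induction on $k$:

- $\lambda x.M\lhd_k\lambda x.M'$ iff $M[U/x]\lhd_lM'[U'/x]$ for all $l<k$ and $U\lhd_lU'$;
- $S\lhd_kS'$ iff $o_l(\mathsf{ret}\,V,S)\sqsubseteq o(\mathsf{ret}\,V',S')$ for all $l\le k$ and $V\lhd_lV'$;
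- $M\lhd_kM'$ iff $o_l(M,S)\sqsubseteq o(M',S')$ for all $l\le k$ and $S\lhd_lS'$.

These relations decrease as $k$ grows. For open terms, put $e\lhd e'$ when $e\gamma\lhd_ke'\gamma'$ for all $k$ and all closing substitutions with $\gamma\lhd_k\gamma'$ pointwise. Lemma 7 follows from the next result.

**Lemma 23.** *The relation $\lhd$ is preserved by all term constructors, and coincides with $\preceq$. Moreover, $S\lhd_kS$ for all $S$ and $k$.*

*Proof.* The cases of variables, abstraction, and $\mathsf{ret}$ hold by definition. Those of application and operations follow by unfolding (2) once.

For $\mathsf{let}$, suppose $N\lhd N'$, $\gamma\lhd_l\gamma'$, and $S\lhd_lS'$. For $m\le l$ and $V\lhd_mV'$, we have
$$o_m(\mathsf{ret}\,V,x.N\gamma::S)\sqsubseteq o_m(N\gamma[V/x],S)\sqsubseteq o(N'\gamma'[V'/x],S').$$
So $x.N\gamma::S\lhd_lx.N'\gamma'::S'$, and the case follows from (2). By induction on terms, $\lhd$ is therefore reflexive. Since $\varepsilon\lhd_k\varepsilon$, the same calculation gives $S\lhd_kS$.

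Taking equal substitutions and equal stacks, Lemma 22 shows that $\lhd$ is contained in $\preceq$.

For the converse, by reflexivity, it suffices to show that $e\lhd_ke'\preceq e''$ implies $e\lhd_ke''$, for closed terms. This is immediate for computations. For values, $V'\preceq V''$ implies $V'U\preceq V''U$, using the frame $f.\,fU$. So the case of computations applies to the instantiated bodies. ∎

### A.2 Truncations

Define values $\rho_nV$ by
$$\rho_0V=\lambda y.\Omega,\qquad\rho_{n+1}V=\lambda y.\,\mathsf{let}\ z=Vy\ \mathsf{in}\ \mathsf{ret}\,(\rho_nz).$$
By (1), for closed $V$ and $U$,
$$o((\rho_{n+1}V)U,S)=[\![VU]\!]\big(o(\mathsf{ret}\,(\rho_nZ),S)\big)_Z.\tag{3}$$

**Lemma 24.** *For closed values:*

1. *$\rho_nV\preceq V$;*
2. *if $V\sim V'$, then $\rho_nV\equiv\rho_nV'$;*
3. *if $k\le n$ and $V\lhd_kV'$, then $V\lhd_k\rho_nV'$.*

*Proof.* We use induction on $n$. By Lemma 7, to compare two closed values it suffices to compare their applications to each closed $U$. The case $n=0$ follows, since $o(\Omega,S)=0$ and $\lhd_0$ relates all values.

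The inductive step for the first point follows from (1) and (3). For the second, the induction hypothesis says that $Z\mapsto o(\mathsf{ret}\,(\rho_nZ),S)$ factors through $\kappa_\sim$. The right side of (3) is then the same for $V$ and $V'$.

For the third, let $V=\lambda x.M$ and $m\le l<k\le n+1$, with $U\lhd_lU'$ and $S\lhd_mS'$. Put $S''=z.\mathsf{ret}\,(\rho_nz)::S'$. Since $m\le n$, the induction hypothesis gives $S\lhd_mS''$. Hence
$$o_m(M[U/x],S)\sqsubseteq o(V'U',S'')=o((\rho_{n+1}V')U',S').\qquad∎$$

*Proof of Theorem 8.* Let $V\sim V'$. By Lemmas 23 and 24, for all $n$ and $S$,
$$o_n(\mathsf{ret}\,V,S)\sqsubseteq o(\mathsf{ret}\,(\rho_nV),S)=o(\mathsf{ret}\,(\rho_nV'),S)\sqsubseteq o(\mathsf{ret}\,V',S).$$
By Lemma 22 and symmetry, $V\equiv V'$. Thus $V\mapsto o(\mathsf{ret}\,V,S)$ factors through $\kappa_\sim$, and the result for computations follows from (1). ∎

## B Proof of Theorem 16

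We assume that $T$ is commutative and $\Lambda_\Sigma$ is fully abstract. Commutativity implies that $W$ is a commutative monoid, that $t(w\cdot x_i)_i=w\cdot t(x_i)_i$, and that $t(\bot)_i=\bot$. A **monomial** is a possibly empty product of variables.

**Lemma 25.** *Let $t\in\mathrm{Def}(n)$, $s\in\mathrm{Def}(n')$, $a\colon n\to W_\Sigma^l$, and $b\colon n'\to W_\Sigma^l$. If $t(m\circ a)=s(m\circ b)$ for all monomials $m$, then $Ta(t)=Tb(s)$.*

*Proof.* We show by induction on a polynomial $K$ that $t((mK)\circ a)=s((mK)\circ b)$ for all monomials $m$. The constants are clear. If $K$ is a variable times $K'$, absorb the variable into $m$. If $K=r(K_i)_i$, commute $r$ past $m$, and then past $t$ and $s$.

Now view $Ta(t)$ and $Tb(s)$ as operations on the union of the images of $a$ and $b$. If they differed, they would form a definable dependence, contrary to Theorem 11(2). ∎

### B.1 Coefficients and fractions

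Apply Lemma 25 to the points $\delta_1,\dots,\delta_n\in W_\Sigma^n$. On these points, the value of $t$ on a monomial is its mass, one of its coefficients, or $0$. So *a definable operation is determined by its mass and coefficients*.

Suppose $t_i=0$. Renaming the $i$th argument of $t$ to a fresh one changes neither mass nor coefficients, hence does not change $t$. This argument may therefore be replaced with $\bot$. If every definable operation has at most one non-zero coefficient, we are thus in case (a).

Otherwise, substituting $\bot$ for all but two arguments, we obtain some $*\in\mathrm{Def}(2)$ with $p=1*0\ne0$ and $q=0*1\ne0$. We show that (b) holds.

Let $a,b,c\in W_\Sigma$, with $ca=cb$ and $a\ne b$. Then $ca^k=cb^k$ for all $k\geq0$, so $c\cdot\eta(a)=c\cdot\eta(b)$ by Lemma 25. Taking coefficients at $a$ gives $c=0$. Thus $W_\Sigma\setminus\{0\}$ is a cancellative commutative monoid.

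Let $G$ be its group of fractions, with a zero adjoined. Each $t\in\mathrm{Def}(n)$ extends to $G$ by $t(x)=t(wx)/w$, for any common denominator $w$. The extended operations are still homogeneous, and still commute with each other.

### B.2 Addition

Define on $G$
$$x+y=(x/p)*(y/q).$$
By homogeneity, $0$ is a two-sided unit, and multiplication distributes over $+$.

Every definable operation commutes with $*$ and with scalars, hence with $+$. In particular $*$ does, so $+$ commutes with itself:
$$(x+y)+(z+w)=(x+z)+(y+w).$$
Setting $x=w=0$ gives commutativity, and setting $z=0$ gives associativity. So $G$ is a commutative semiring. Writing $x=\sum_ix_i\delta_i$, we get
$$t(x_1,\dots,x_n)=\sum_it_ix_i.$$
In particular $|t|=\sum_it_i$, so $t$ is determined by its coefficients alone.

If $x+y=0$, we may scale so that $x/p$ and $y/q$ lie in $W_\Sigma$. Then $x=(x/p)*0\sqsubseteq(x/p)*(y/q)=0$. Thus no non-empty sum of non-zero elements of $G$ vanishes.

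### B.3 The field

Lemma 25 has the following consequence, for elements of $G$.

> (†) If $g_1x_1^k+g_2x_2^k=g_3x_3^k+g_4x_4^k$ for all $k\ge0$, then the formal sums $g_1[x_1]+g_2[x_2]$ and $g_3[x_3]+g_4[x_4]$ are equal.

Indeed, choose a non-zero $w\in W_\Sigma$ such that all $wg_i/p$, $wg_i/q$, and $wx_i$ lie in $W_\Sigma$. The operation $((wg_1/p)\cdot\eta1)*((wg_2/q)\cdot\eta2)$ is definable, with coefficients $wg_1,wg_2$. The same goes for $g_3,g_4$. Apply the lemma at the points $wx_i$, and take coefficients.

*Addition is cancellative.* Suppose $a+b=a+c$, and put $d=a+b+c$. For $i+j=k-1$, the expansion of $d^k$ contains the summand $ab^ic^j$. Multiplying the hypothesis by $b^ic^j$, and adding the remaining summands, gives
$$d^k+b^{i+1}c^j=d^k+b^ic^{j+1}.$$
Chaining these equations gives $d^k+b^k=d^k+c^k$, which also holds for $k=0$. By (†), $[d]+[b]=[d]+[c]$. If $b\ne c$, one of them differs from $d$, and taking coefficients there yields $1=0$. So $b=c$.

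Thus $G$ embeds into its ring of differences.

*This ring has no zero divisors.* Suppose $(a-b)(c-d)=0$, with $a,b,c,d\in G$ and $c\ne d$. Then $(a-b)(c^k-d^k)=0$, i.e., $ac^k+bd^k=bc^k+ad^k$, for all $k$. By (†), $a[c]+b[d]=b[c]+a[d]$, so $a=b$.

Let $\mathbb K$ be the field of fractions of this ring. It has characteristic zero, since $1+\dots+1\ne0$ in $G$. ∎

## C Proof of Theorem 18

Embeddings preserve $\sim$ and $\equiv$, and the lifting monad embeds into both $T$ and $\mathcal D$. The "if" direction thus follows from Example 12.

For the converse, assume that $\Lambda_\Sigma$ is fully abstract and that some operation of $\Sigma$ is not a projection. Let $P\subseteq W_\Sigma$ be the set of first coefficients of total elements of $\mathrm{Def}(2)$. By merging outcomes, every coefficient of a total definable operation lies in $P$.

We claim that case (b) of Theorem 16 holds, with $P\ne\{0,1\}$. Otherwise, every total element of $\mathrm{Def}(n)$ would be a projection. In case (a), this is because $|a\cdot\eta(i)|=a$. In case (b), its coefficients would lie in $\{0,1\}$ and sum to $1$. Now take $t\in\Sigma$ and a finite set $F$ of outcomes. Merging the outcomes outside $F$ shows that $t|_F$ is $\bot$ or a projection. Since $t\ne\bot$, we have $t|_F=\eta(i)$ for some $F$ and $i$. Then $t_i=1$, so the same holds for all larger $F$, and $t=\eta(i)$. This contradicts the assumption.

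We may thus compute in $\mathbb K$ with *definable* weights. For $p\in P$, let $\oplus_p$ denote the definable operation with coefficients $p$ and $1-p$. The set $P$ is closed under $p\mapsto1-p$, and under products, as witnessed by $(x\oplus_by)\oplus_ay$. Moreover, $p=1\oplus_p0\sqsubseteq1\oplus_p1=1$.

### C.1 Two recursive programs

**Lemma 26.** *If $t\in\mathrm{Def}(n+1)$, then the least solution $e\in Tn$ of $e=t(\eta1,\dots,\eta n,e)$ is definable. If $t\in\mathrm{Def}(2)$, then the least solution $u\in W$ of $u=t(1,u\cdot u)$ is definable.*

*Proof.* Let $\sigma_i$ be the curried function returning the $i$th of as many arguments as $t$ has. Let $L$ evaluate to $t(\eta\sigma_i)_i$. For possibly open $N_1,\dots,N_m$, where $m$ is the arity of $t$, put
$$t\langle N_1,\dots,N_m\rangle=\mathsf{let}\ z=L\ \mathsf{in}\ z\,(\lambda\_.N_1)\cdots(\lambda\_.N_m)\,\mathrm{Id}.$$
For closed $N_i$, this evaluates to $t([\![N_i]\!])_i$, and its $k$th approximant is below $t([\![N_i]\!]_k)_i$.

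Given closed $M_1,\dots,M_n$, let $H=\lambda f.\,t\langle M_1,\dots,M_n,ff\rangle$ and $\Phi(y)=t([\![M_1]\!],\dots,[\![M_n]\!],y)$. Then $[\![HH]\!]$ is a fixed point of $\Phi$, and $[\![HH]\!]_{k+1}\sqsubseteq\Phi([\![HH]\!]_k)$. So it is the least fixed point. Comparing Kleene iterates, this is $e([\![M_i]\!])_i$.

For the second claim, take $H=\lambda f.\,t\langle\mathsf{ok},(ff;ff)\rangle$ and $\Phi(y)=t(\eta(\mathrm{Id}),|y|\cdot y)$. The same argument gives $[\![HH]\!]=u\cdot\eta(\mathrm{Id})$, so $HH;M$ evaluates to $u\cdot[\![M]\!]$. ∎

The first program performs rejection sampling.

**Lemma 27.** *The set $P$ is closed under midpoints and contains all dyadic rationals in $[0,1]$. If $a,b\in P$ are not both zero, then $a/(a+b)\in P$. Finally, for all $y\in TX$,*
$$y=\sup_k\,(1-2^{-k})\cdot y.\tag{4}$$

*Proof.* Let $t\in\mathrm{Def}(3)$ be total, with $t_1+t_2\ne0$, and let $e\in\mathrm{Def}(2)$ be as in Lemma 26. Then $e_i=t_i+t_3e_i$, so $e_i=t_i/(t_1+t_2)$ for $i=1,2$. Hence $e$ is total, and $t_1/(t_1+t_2)\in P$.

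Following von Neumann [19], take $t=(\eta3\oplus_p\eta1)\oplus_p(\eta2\oplus_p\eta3)$, with $p\in P\setminus\{0,1\}$. This gives $1/2\in P$, hence midpoints and dyadic rationals. Taking $t=(\eta1\oplus_a\eta3)\oplus_{1/2}(\eta2\oplus_b\eta3)$ gives the second claim, since $a+b\neq0$ by Theorem 16(b).

The least solution of $e=1\oplus_{1/2}e$ is definable, so it equals $1$ by computing in $\mathbb K$. Its Kleene iterates are $1-2^{-k}$, and (4) follows by continuity. ∎

The second program is the random walk of §3.

**Lemma 28.** *For all $a,b\in P$, there is a definable weight $u\sqsubseteq1$ such that $a=bu$ or $b=au$. Consequently:*

1. *$P$ is totally ordered by $\sqsubseteq$;*
2. *if $t,s\in\mathrm{Def}(n)$ have coefficients in $P$, and $t_i\sqsubseteq s_i$ for all $i$, then $t\sqsubseteq s$.*

*Proof.* We may assume that $a$ and $b$ are not both zero. Put $p=a/(a+b)$ and $q=1-p$. Let $u$ and $v$ be the least solutions of
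$$u=1\oplus_pu^2\qquad\text{and}\qquad v=1\oplus_qv^2.$$
Both are definable by Lemma 26. Both are below $1$, since $1$ solves both equations.

Their Kleene iterates are definable and satisfy
$$qu_{k+1}=pq+(qu_k)^2,\qquad pv_{k+1}=pq+(pv_k)^2.$$
So $qu_k=pv_k$ for all $k$, and $qu=pv$ by continuity.

In $\mathbb K$, the equation $u=p+qu^2$ reads $(u-1)(qu-p)=0$. Hence either $p=qu$, or $u=1$ and then $q=pv$. Multiplying by $a+b$ proves the first statement, and point 1 follows.

If $a\sqsubseteq b$ in $P$, we may always arrange $a=bu$. Indeed, the other alternative gives $b\sqsubseteq a$, so we may take $u=1$. For point 2, write $t_i=s_iu_i$ in this way. Comparing coefficients gives $t=s(u_i\cdot\eta i)_i\sqsubseteq s$. ∎

### C.2 Embedding the subdistributions

Call a subdistribution **dyadic** when it has finite support and dyadic values. A dyadic $\nu\in\mathcal DX$ is the law of some finite tree of fair coin tosses, with leaves in $X\cup\{\bot\}$. Let $j(\nu)\in TX$ be the value of this tree, computed using $\oplus_{1/2}$. This does not depend on the tree, because definable operations are determined by their coefficients.

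**Lemma 29.** *The map $j$ extends to an embedding $\mathcal D\to T$.*

*Proof.* On dyadic subdistributions, $j$ preserves $\eta$ and $\bot$, and it preserves Kleisli extension by grafting trees. It is monotone: if $\nu\le\nu'$, we can choose trees of the same shape, the first obtained from the second by replacing some leaves with $\bot$.

Write $\nu\ll\mu$ when $\nu$ is dyadic and $\nu(x)<\mu(x)$ whenever $\nu(x)>0$. For given $\mu$, these $\nu$ form a countable directed set with supremum $\mu$. Such a set has a cofinal ω-chain, so we may put
$$j(\mu)=\sup\{j(\nu)\mid\nu\ll\mu\}.$$
For dyadic $\mu$, this agrees with the earlier definition by (4), since $(1-2^{-k})\mu\ll\mu$.

The extension is continuous, because $\nu\ll\sup_k\mu_k$ implies $\nu\ll\mu_k$ for some $k$. Approximating $\mu\in\mathcal DX$ and $f\colon X\to\mathcal DY$ by chains of dyadic data, we see that it preserves Kleisli extension.

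Its component $\iota\colon[0,1]\to W$ at the singleton is monotone, and injective on dyadic rationals because $\mathbb K$ has characteristic zero. It is therefore strictly monotone. The coefficient of $j(\mu)$ at $x$ is $\iota(\mu(x))$, so $j$ is injective. ∎

**Lemma 30.** *Every $a\in P$ has the form $\iota(r)$.*

*Proof.* Let $r$ be the supremum of the dyadic $d\in[0,1]$ with $d\sqsubseteq a$. Then $\iota(r)\sqsubseteq a$. By Lemma 28, $a\sqsubseteq d$ for all dyadic $d\in(r,1]$.

Suppose $r>0$. For each $k$, there is a dyadic $d$ with $a\sqsubseteq d$ and $(1-2^{-k})d\le r$: take $d=1$ if $r=1$, and $d$ slightly above $r$ otherwise. Then $(1-2^{-k})a\sqsubseteq\iota(r)$. By (4), $a=\iota(r)$.

Suppose $r=0$. Then $a'=(1+a)/2\in P$ satisfies $1/2\sqsubseteq a'\sqsubseteq(1+d)/2$ for all dyadic $d\in(0,1]$. The previous case, applied to $a'$, gives $a'=1/2$. So $a=0=\iota(0)$. ∎

*Proof of Theorem 18.* It remains to show that each $t\in\Sigma$ lies in the image of $j$. By Lemma 30, its coefficients have the form $t_i=\iota(r_i)$. Fix a non-empty finite set $F$ of outcomes, and view $t'=t|_F$ as a definable element of $TF$. Put $r=(r_i)_{i\in F}$.

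Let us first check that $r$ is a subdistribution. Choose $l$ such that $F$ has at most $2^l$ elements, and let $\mu$ give probability $2^{-l}$ to each of them. As $j$ is a monad morphism,
$$\iota\Big(2^{-l}\sum_{i\in F}r_i\Big)=j(\mu)(t_i)_{i\in F}=2^{-l}\sum_{i\in F}t_i=2^{-l}|t'|\sqsubseteq\iota(2^{-l}).$$
Since $\iota$ is strictly monotone, $\sum_{i\in F}r_i\le1$.

For every $\nu\ll r$, Lemma 28 gives $j(\nu)\sqsubseteq t'$. Hence $j(r)\sqsubseteq t'$.

Conversely, for each $k$, choose $\nu\ll r$ with $(1-2^{-k})r\le\nu$. The coefficients $(1-2^{-k})t_i$ lie in $P$ and are below those of $j(\nu)$. So Lemma 28 gives $(1-2^{-k})\cdot t'\sqsubseteq j(\nu)\sqsubseteq j(r)$. By (4), $t'=j(r)$.

Letting $F$ exhaust the arity of $t$, we obtain $t=j((r_i)_i)$ by continuity. ∎
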